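# Killing local cohomology in finite extensions, without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a local domain of characteristic $p>0$ that is an image of a Cohen–Macaulay local ring. Quy, extending a theorem of Huneke and Lyubeznik, proved that local cohomology below the dimension of $R$ is killed by a finite extension. We give a short proof from textbook facts, by induction on the cohomological degree. It uses no duality, completion, attached primes or induction over localizations. The same proof applies to non-local rings and gives one extension that works for all ideals at once.

## 1. Introduction

Let $R$ be a Noetherian domain of characteristic $p>0$. Fix an algebraic closure $\overline K$ of its fraction field, and let $R^+$ be the integral closure of $R$ in $\overline K$. A module is *finite* if it is finitely generated. A *finite extension* of $R$ is an $R$-subalgebra of $\overline K$ that is a finite $R$-module. Thus $R^+$ is the directed union of the finite extensions of $R$.

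**Theorem A** (Quy [Q, Theorem 1.1]). *Let $(R,\mathfrak m)$ be a local domain of characteristic $p>0$ that is an image of a Cohen–Macaulay local ring. Every finite extension $R'$ of $R$ lies in a finite extension $R''$ such that $H^i_{\mathfrak m}(R')\to H^i_{\mathfrak m}(R'')$ is zero for all $i<\dim R$.*

### Previous work

Hochster and Huneke [HH] proved that $R^+$ is a big Cohen–Macaulay algebra when $R$ is excellent and local. Huneke and Lyubeznik [HL] found a much simpler argument, which proves Theorem A for images of Gorenstein local rings. It has two steps.

1. *Finiteness.* In a suitable finite extension, the image of $H^i_{\mathfrak m}(R')$ is a finite module. This is proved by applying the theorem inductively to localizations of $R$, and transferring the result to $R$ by local duality.
2. *The equational lemma.* A finite Frobenius-stable submodule of local cohomology is killed by a further finite extension.

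Quy extended step 1 to images of Cohen–Macaulay rings. His proof keeps the induction on dimension and applies local duality over the completion. It compares $R$ with its completion using a theorem of Nhan and Quy [NQ] on attached primes. It is the only earlier proof of Theorem A in full generality that I know.

There are other treatments under stronger hypotheses. Sannai and Singh [SS] make the extension generically Galois, and Bhatt [B, §5] derives step 2 from a theorem on finite group schemes. Both keep the duality argument for step 1. A proof of the Cohen–Macaulayness of $R^+$ through the Riemann–Hilbert correspondence appears in [BBLSZ, Corollary 5.32].

### What is new

We replace step 1 by an elementary statement about modules, Lemma 2. It deduces finiteness in degree $i$ from vanishing in lower *degrees*, instead of from the theorem in lower *dimensions*. The idea is that if a nonzerodivisor $x$ on $M$ kills $H^i_I(M)$, then $H^i_I(M)$ is a quotient of $H^{i-1}_I(M/xM)$. After $i$ such steps we reach $H^0$ of a finite module, which is finite.

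This removes the machinery added in [Q], and also the duality argument of [HL], so the proof is more elementary even for images of Gorenstein rings. It gives the following stronger statement, which I have not seen in this generality.

**Theorem B.** *Let $R$ be a domain of characteristic $p>0$ that is an image of a Cohen–Macaulay ring, not necessarily local. Let $R'$ be a finite extension of $R$ and let $i\ge0$. There is a finite extension $R''\supseteq R'$ such that*
$$H^i_I(R')\longrightarrow H^i_I(R'')$$
*is zero for every ideal $I\subseteq R$ with $\operatorname{ht}I>i$.*

Theorem A follows by taking $I=\mathfrak m$ and the $R'$-algebra generated by the extensions obtained for $0\le i<\dim R$.

### Conventions and facts used

Cohen–Macaulay (CM) rings are Noetherian. The unit ideal has height $\infty$. We count units as nonzerodivisors and the zero ring as CM. Besides prime filtrations and prime avoidance, we use the following textbook facts; see [BH, §§1.2, 2.1] and [BS, Chapters 5, 6].

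* **(F1)** The associated primes of a CM ring $A$ are minimal. A proper ideal $I$ contains an $A$-regular sequence of length $\operatorname{ht}I$. Hence $H^j_I(A)=0$ for $j<\operatorname{ht}I$.
* **(F2)** If $x$ is a nonzerodivisor in a CM ring $A$, then $A/xA$ is CM, and $\operatorname{ht}(J/xA)=\operatorname{ht}J-1$ for every ideal $J\ni x$.
* **(F3)** Over a Noetherian ring, $H^*_I$ is computed by the Čech complex on generators of $I$. In particular, it has natural long exact sequences, commutes with direct limits, and is independent of the base ring.

## 2. Finiteness

This section makes no assumption on the characteristic.

**Lemma 1.** *Let $A$ be a CM ring, $M$ a finite $A$-module and $i$ an integer. There is a nonzerodivisor $x\in A$ that kills $H^i_I(M)$ for every ideal $I$ with $\operatorname{ht}I>i$.*

*Proof.* Induct on $i$, the case $i<0$ being trivial. If $x'$ works for a submodule $M'$ and $x''$ works for $M/M'$, then $x'x''$ works for $M$. By taking a prime filtration, we may therefore assume $M=A/Q$ with $Q$ prime.

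If $Q$ contains a nonzerodivisor, that element works. Otherwise $Q$ lies in an associated prime of $A$, and equals it by (F1). So there is an exact sequence
$$0\to M\to A\to C\to0 .$$
When $\operatorname{ht}I>i$ we have $H^i_I(A)=0$, so $H^i_I(M)$ is a quotient of $H^{i-1}_I(C)$. Apply the induction hypothesis to $C$. ∎

We use the following form of Serre's condition. An $A$-module $B$, not necessarily finite, *satisfies $(S_n)$* if
$$H^j_I(B)=0\qquad\text{for all ideals } I\subseteq A\text{ and all } j<\min(n,\operatorname{ht}I).$$
Every module satisfies $(S_0)$.

**Lemma 2.** *Let $A$ be a CM ring, $i\ge0$, and $B$ an $A$-module satisfying $(S_i)$. Every finite submodule $M\subseteq B$ lies in a finite submodule $N\subseteq B$ with the following property. For every ideal $I$ with $\operatorname{ht}I>i$, the image of*
$$H^i_I(M)\longrightarrow H^i_I(N)$$
*is finite, and it is zero if $B$ satisfies $(S_{i+1})$.*

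*Proof.* Induct on $i$, for all $A$ and $B$ at once. For $i=0$ take $N=M$. The module $H^0_I(M)\subseteq M$ is finite. It also lies in $H^0_I(B)$, which is zero under $(S_1)$.

Let $i>0$, and choose $x$ for $M$ and $i$ by Lemma 1. Since $\operatorname{ht}(xA)\ge1$, we have $H^0_{xA}(B)=0$, so $x$ is injective on $B$. Put $\bar A=A/xA$ and $\bar B=B/xB$. For ideals $J\ni x$ there are exact sequences
$$H^j_J(B)\to H^j_J(\bar B)\to H^{j+1}_J(B).$$
Together with (F2), they show that $\bar B$ satisfies $(S_{i-1})$ over the CM ring $\bar A$, and that it satisfies $(S_i)$ if $B$ satisfies $(S_{i+1})$.

Let $\bar M$ be the image of $M$ in $\bar B$. The induction hypothesis gives a finite module $L$ with $\bar M\subseteq L\subseteq\bar B$. If $\operatorname{ht}I>i$, then $\operatorname{ht}(I\bar A)=\operatorname{ht}(I+xA)-1>i-1$. Hence the image $E$ of the composite
$$H^{i-1}_I(M/xM)\to H^{i-1}_I(\bar M)\to H^{i-1}_I(L)$$
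is finite, and it is zero if $B$ satisfies $(S_{i+1})$.

Choose a finite module $N_0$ with $M\subseteq N_0\subseteq B$ whose image in $\bar B$ is $L$, and set
$$N=\{b\in B: xb\in N_0\}.$$
This module contains $M$ and does not depend on $I$. It is finite because multiplication by $x$ embeds it in $N_0$. Since $xN=N_0\cap xB$, we have a commutative diagram with exact rows, in which the first two vertical maps are inclusions:
$$
\begin{array}{ccccccccc}
0&\to&M&\xrightarrow{\ x\ }&M&\to&M/xM&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&N&\xrightarrow{\ x\ }&N_0&\to&L&\to&0.
\end{array}
$$
The connecting maps give a commutative square
$$
\begin{array}{ccc}
H^{i-1}_I(M/xM)&\longrightarrow&H^i_I(M)\\
\downarrow&&\downarrow\\
H^{i-1}_I(L)&\xrightarrow{\ \delta\ }&H^i_I(N).
\end{array}
$$
The top map is onto because $x$ kills $H^i_I(M)$. So the image of $H^i_I(M)\to H^i_I(N)$ is $\delta(E)$, and both assertions follow. ∎

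## 3. The equational lemma

The next lemma is a form of [HL, Lemma 2.2], which goes back to [HH]. We include its proof, arranged as one exact sequence. The $p$-th power map on the Čech complex induces the Frobenius action $F$ on $H^i_I(R^+)$, and likewise on $H^i_I(R')$ for each finite extension $R'$.

**Lemma 3.** *Let $R$ be a Noetherian domain of characteristic $p>0$ and $I\ne0$ an ideal. Every finite $F$-stable $R$-submodule of $H^i_I(R^+)$ is zero.*

*Proof.* Let $\eta$ lie in such a submodule. The ascending chain of modules $\sum_{e<n}R\,F^e(\eta)$ stabilizes, so $F^n(\eta)=\sum_{e<n}r_eF^e(\eta)$ for some $n\geq 1$ and $r_e\in R$. Consider the monic additive polynomial
$$g(T)=T^{p^n}-\sum_{e<n}r_eT^{p^e},$$
and let $V\subseteq R^+$ be the additive group of its roots in $\overline K$. For $0\ne f\in R$, the ring $R^+[1/f]$ is integrally closed in the algebraically closed field $\overline K$. So
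$$0\to V\to R^+[1/f]\xrightarrow{\ g\ }R^+[1/f]\to0$$
is an exact sequence of abelian groups.

Let $C^\bullet$ be the Čech complex of $R^+$ on nonzero generators $f_1,\dots,f_s$ of $I$, with $C^0=R^+$. Its differentials are signed sums of inclusions, so they commute with $g$. We obtain an exact sequence of complexes
$$0\to V\otimes_{\mathbb Z}D^\bullet\to C^\bullet\xrightarrow{\ g\ }C^\bullet\to0,$$
where $D^\bullet=(\mathbb Z\xrightarrow{1}\mathbb Z)^{\otimes s}$ is the Čech complex of $\mathbb Z$ on $1,\dots,1$. Since $s\ge1$, the complex $D^\bullet$ is contractible. Thus the map $F^n-\sum_{e<n}r_eF^e$ induced by $g$ on $H^i_I(R^+)$ is bijective. It kills $\eta$, so $\eta=0$. ∎

## 4. Proof of Theorem B

Write $R=A/P$ with $A$ CM. After dividing $A$ by a regular sequence in $P$ of length $\operatorname{ht}P$, we may assume that $P$ is a minimal prime.

We first show, by induction on $n$, that the $A$-module $R^+$ satisfies $(S_n)$ for every $n$. The case $n=0$ is vacuous. Assume $(S_n)$. To obtain $(S_{n+1})$, we must show that $H^n_J(R^+)=0$ for every ideal $J\subseteq A$ with $\operatorname{ht}J>n$. Note that $JR\ne0$, because $\operatorname{ht}P=0$.

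Let $M$ be any finite extension of $R$. By the first assertion of Lemma 2, the image of
$$H^n_J(M)\longrightarrow H^n_J(R^+)=H^n_{JR}(R^+)$$
is a finite $R$-module. It is $F$-stable because $M$ is a subring of $R^+$. By Lemma 3 it is zero. As $M$ varies, these images exhaust $H^n_J(R^+)$. Hence $H^n_J(R^+)=0$, which completes the induction.

Now let $R'$ and $i$ be as in the theorem. Since $R^+$ satisfies $(S_{i+1})$, the second assertion of Lemma 2 gives a finite module $N$ with $R'\subseteq N\subseteq R^+$ such that $H^i_J(R')\to H^i_J(N)$ is zero whenever $\operatorname{ht}J>i$. Put $R''=R'[N]$. This is a finite extension, as it is generated over $R'$ by finitely many integral elements.

If $I\subseteq R$ has height greater than $i$, so does its preimage $J\subseteq A$, because chains of primes in $R$ pull back to $A$. The map $H^i_I(R')\to H^i_I(R'')$ is then the composite
$$H^i_J(R')\xrightarrow{\ 0\ }H^i_J(N)\longrightarrow H^i_J(R'').$$
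This proves Theorem B, and with it Theorem A. ∎

## 5. The big Cohen–Macaulay property

Because Theorem B treats all ideals, the main corollary of [HL] and [Q] also follows without localizing.

**Corollary.** *Under the hypotheses of Theorem A, every system of parameters $x_1,\dots,x_d$ of $R$ is a regular sequence on $R^+$.*

*Proof.* By lying over, $\mathfrak mR^+\ne R^+$. Suppose that $x_1,\dots,x_{k-1}$ is regular on $R^+$, and put $I=(x_1,\dots,x_k)$. The local domain $R$ is catenary, being an image of a CM ring, so $\operatorname{ht}I=d-\dim R/I=k$. Passing to the direct limit in Theorem B gives $H^j_I(R^+)=0$ for $j<k$. The long exact sequences for $x_1,\dots,x_{k-1}$ then give
$$H^0_I\big(R^+/(x_1,\dots,x_{k-1})R^+\big)=0 .$$
An element of this quotient that is killed by $x_k$ is killed by $I$, and is therefore zero. ∎

## 6. Sources of the ideas

The strategy of combining a finiteness statement with the equational lemma is that of Huneke and Lyubeznik, and Lemma 3 is theirs in substance.

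Lemma 1 is a version of the known existence of uniform annihilators of local cohomology. Such annihilators go back to Roberts and Schenzel and already play a role in [HH]. For images of CM rings, see Zhou [Z, Lemma 3.1 and Corollary 3.3], who also reduces to a minimal prime $Q$ and embeds $A/Q$ in $A$. Cutting successively by such annihilators is familiar from N. T. Cuong's $p$-standard systems of parameters and Kawasaki's work on Macaulayfication [K].

When $B=M$, the first assertion of Lemma 2 is a case of the Grothendieck–Faltings finiteness theorem (compare [BS, Chapter 9]). The contribution here is Lemma 2 for arbitrary $B$, with its direct proof, and the resulting induction in Section 4.
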